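\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\pp}{{\mathrm{pp}}}
\newcommand{\MT}{M_{\mathrm T}}
\newcommand{\meff}{m_{\mathrm{eff}}^2}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Central production of mesons:\\[1ex]
Pomeron spin versus absorption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Azimuthal tests of the spin of the Pomeron in $\pp\to\pp M$ rest on Born
amplitudes, but rescattering of the protons generates the same harmonics as
a higher spin would. We derive limits on this effect that hold to all orders
in eikonal rescattering and for arbitrary form factors. They cover mesons and
exchanges of any spin and do not require $|t|\ll M^2$. For pseudoscalars, a
mean-square helicity read directly from the azimuthal distribution cannot
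exceed $8/5$ for a vector Pomeron, or $(49+\sqrt{889})/14$ for a tensor
Pomeron, if the elastic profile is a superposition of Gaussians of total
strength at most one. Both numbers are best possible. A modified vector bound
covers a Gaussian profile of the greater strength found at the LHC.
\end{abstract}

\section{Introduction}

The angle $\phi$ between the outgoing protons in $\pp\to\pp M$ has been
studied as a probe of both the meson and the Pomeron ever since the yields of
resonances were found to depend on it \cite{CK,WA}. Close and Schuler
\cite{CS} computed the $\phi$ distributions for the fusion of two conserved
vector currents into mesons with $J\le3$, in Born approximation and for
momentum transfers $|t_i|\ll M^2$. They proposed these as tests of the
Pomeron's coupling, the simplest being a $\sin^2\phi$ law for $0^-$ mesons.
Non-conserved currents were treated in \cite{CS2}.

Two later developments have weakened these tests. First, Kaidalov, Khoze,
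Martin and Ryskin \cite{KKMR} showed that the leading small-$t$ forms,
including $\sin^2\phi$, follow from general Regge rules. The information on
the spin lies in the higher harmonics. The amplitudes for exchanges of higher
spin were given by Petrov et al.\ \cite{PRSG}, and Lebiedowicz, Nachtmann and
Szczurek \cite{LNS} pointed out that a tensor Pomeron allows a $\sin2\phi$
term in the $0^-$ amplitude which a vector forbids.

Second, absorption produces higher harmonics by itself
\cite{KMR,KKMR,PRSG}. In recent calculations for the LHC it moves the maximum
for the $\eta'$ from $90^\circ$ to about $70^\circ$ \cite{LNS25}, and it is
used to explain the $\phi$ dependence measured for pion pairs \cite{CMS}.
All these calculations adopt particular form factors at the central vertex,
which are not known independently. They therefore do not decide whether a
given distribution is \emph{impossible} for a given spin. There are separate
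arguments against a vector Pomeron \cite{ELNS}, but the same question arises
for the tensor Pomeron that replaces it.

Here we answer this question with inequalities in which the form factors do
not appear. We know of no earlier bounds of this kind. We work in the
high-energy limit, with an exchange of effective spin $\ell$ and the usual
eikonal formula for absorption, as defined in (\ref{born}) and (\ref{abs})
below. For the elastic $\pp$ $S$-matrix at impact parameter $b$ we write
\begin{equation}
 S(b)=1-\int\dd\mu(a)\,\e^{-ab^2}\ ,\qquad \gamma=\int|\dd\mu(a)|\ ,
\label{profile}
\end{equation}
where $a>0$ and the weights $\dd\mu$ may be complex. If
$\dd\sigma_{\rm el}/\dd t\propto\e^{Bt}$ and the amplitude is imaginary, then
$\gamma=\sigma_{\rm tot}/(4\pi B)$. We say that $S$ has a \emph{black centre}
if $\mu$ is positive, $\gamma=1$ and $\int a\,\dd\mu<\infty$. Our principal
observable is
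\begin{equation}
 \meff=\frac1\sigma\int\dd t_1\,\dd t_2\,\dd\phi\,
 \left(\frac{\partial\sqrt W}{\partial\phi}\right)^2 ,\qquad
 W=\frac{\dd\sigma}{\dd t_1\,\dd t_2\,\dd\phi}\ ,
\label{meff}
\end{equation}
which equals $m^2$ for $W\propto\sin^2m\phi$. We establish the following.

\medskip\noindent
1. For a meson of any $J^P$, any $\ell$ and $\gamma\le1$, the harmonics
allowed at Born level keep a fraction
\begin{equation}
 F\ \ge\ \frac{2}{2+(2\ell+1)\gamma^2}
\label{res1}
\end{equation}
of the absorbed cross section. For $0^-$ mesons
\begin{equation}
 F\ \ge\ \frac{6(\ell+1)}{6(\ell+1)+\ell(2\ell+1)\gamma^2}\ .
\label{res2}
\end{equation}
These limit the moments $\av{\cos n\phi}$ that absorption can generate.

\smallskip\noindent
2. For $0^-$ mesons and $\gamma\le1$,
\begin{align}
 \meff&\le\frac{4(1+\gamma^2)}{4+\gamma^2}\le\frac85
 &&\text{(vector Pomeron)},\label{res3}\\
 \meff&\le\frac{49+\sqrt{889}}{14}\approx5.63
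 &&\text{(tensor Pomeron)}.\label{res4}
\end{align}
The corresponding Born limits are $1$ and $4$.

\smallskip\noindent
3. For every profile with a black centre, (\ref{res1})--(\ref{res4}) are best
possible. An absorbed vector Pomeron can then imitate the tensor shape
$(\sin\phi+r\sin2\phi)^2$ if and only if $|r|\le1/2$.

\smallskip\noindent
4. For a single Gaussian with $1<\gamma\le5/4$, which includes the LHC value
$\gamma\approx1.1$, a vector Pomeron and a $0^-$ meson give
\begin{equation}
 \meff\le\frac85+3\left(1-\frac1\gamma\right)
 \left(1+\frac{2B}{9}\,\av{|t_1|+|t_2|}\right),
\label{res5}
\end{equation}
where the average is that of the observed events.

\medskip
The proofs occupy section~2. Section~3, which can be read on its own, applies
the inequalities to each $J^P$ and states their limitations.

\section{Derivation of the results}

Let $q_1$ and $q_2$ be the four-momenta lost by the protons. Their transverse
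parts $\vec q_i$ have lengths $Q_i$ and azimuths $\phi_i$, and
$\phi=\phi_1-\phi_2$. The meson has momentum $K=q_1+q_2$, transverse momentum
$\vec P=\vec q_1+\vec q_2$ and $\MT^2=M^2+\vec P^2$. We take $s\to\infty$ at
fixed meson rapidity $y$, so that $t_i=-Q_i^2$ and
$\dd\sigma/\dd y\propto\sum_{\rm spins}|A|^2\,\dd^2q_1\,\dd^2q_2$.

In this limit a proton current of rank $\ell$ is proportional to the
$\ell$-th tensor power of the light-like beam direction $n_i$. By an exchange
of effective spin $\ell$ we mean the Born amplitude
\begin{equation}
 A_0=g_1(t_1)\,g_2(t_2)\,\MT^{2(\alpha-\ell)}\;
 n_1^{\mu_1}\cdots n_1^{\mu_\ell}\,n_2^{\nu_1}\cdots n_2^{\nu_\ell}\;
 V_{\mu_1\ldots\mu_\ell,\nu_1\ldots\nu_\ell}(q_1,q_2)\ .
\label{born}
\end{equation}
Here $V$ is any covariant vertex, conserved or not. The functions $g_i$ are
arbitrary and may depend on $s$ and $y$. The power of $\MT$ comes from the
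Regge factors, since the subenergies are $\sqrt s\,\MT\,\e^{\mp y}$. In that
power alone we take $\alpha$ to be constant, as in \cite{PRSG}. The model of
\cite{CS} has $\ell=\alpha=1$.

Absorption multiplies the Fourier transform of $A_0$ in $\vec q_1,\vec q_2$
by the elastic $S$-matrix \cite{KMR,KKMR,LNS25}:
\begin{equation}
 \tilde A(\vec b_1,\vec b_2)=S(|\vec b_1-\vec b_2|)\,
 \tilde A_0(\vec b_1,\vec b_2)\ .
\label{abs}
\end{equation}
In momentum space this is a convolution at fixed $\vec P$. The power of $\MT$
thus passes through it unchanged, and is removed exactly by giving each event
the weight $\MT^{4(\ell-\alpha)}$. \emph{All our cross sections and averages
include this weight}, and we drop the factor from (\ref{born}). We assume
that what remains is square-integrable.

We first determine the harmonics of $A_0$ without expanding in $Q_i/M$. Use
components $(v^+,v^-,\vec v)$ with $v^2=v^+v^--\vec v^{\,2}$, so that
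$q_1=(K^+,0,\vec q_1)$ and $q_2=(0,K^-,\vec q_2)$. A longitudinal boost
rescales $n_1$ and $n_2$ by inverse factors, and we may set $K^+=M$. The
transverse light-front boost \cite{KS}
\[
 v^+\to v^+,\qquad \vec v\to\vec v-\frac{v^+\vec P}{M}\ ,\qquad
 v^-\to v^--\frac{2\vec v\cdot\vec P}{M}+\frac{v^+\vec P^2}{M^2}
\]
brings the meson to rest and gives
\begin{equation}
 n_1=\Big(1,\frac{\vec P^2}{M^2},-\frac{\vec P}{M}\Big),\quad
 n_2=(0,1,\vec0),\quad
 q_2=\Big(0,\frac{M^2+Q_1^2-Q_2^2}{M},\vec q_2\Big).
\end{equation}
We define the meson spin states in this frame. They depend only on $K$, so
(\ref{abs}) does not mix them. When $\phi_1$ varies at fixed $Q_1$ and
$\vec q_2$, the vectors $n_2$, $q_2$ and $q_1=K-q_2$ stay constant, while
$n_1$ is of first degree in $\e^{\pm i\phi_1}$. Hence, for every $J^P$, $A_0$
contains only the harmonics $\e^{im\phi_1}$ with $|m|\le\ell$.

For $J=0$ the couplings are known explicitly \cite{PRSG,LNS}. Since
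$(n_1\cdot q_2)(n_2\cdot q_1)\propto\MT^2$, they give $\MT^{2j}$ with
$0\le j\le\ell$ for $0^+$, and $(\vec q_1\times\vec q_2)\MT^{2j}$ with
$0\le j<\ell$ for $0^-$. Each is multiplied by an arbitrary symmetric
function of $t_1,t_2$. Thus every cosine polynomial in $\phi$ of degree
$\ell$ occurs for $0^+$, and every sine polynomial for $0^-$.

The next step eliminates the form factors. Let $w_m$ be the fraction of the
absorbed cross section carried by harmonic $m$. The Fourier transform is
unitary and commutes with rotations of $\vec q_1$, so $w_m$ can be computed
in impact-parameter space. Fix the spin state, $\vec b_2$ and the length
$b_1$, and let $\theta$ be the angle from $\vec b_2$ to $\vec b_1$. On this
circle (\ref{abs}) reads
\begin{equation}
 f(\theta)=S\Big(\sqrt{b_1^2+b_2^2-2b_1b_2\cos\theta}\,\Big)\,p(\theta)\ ,
\label{circle}
\end{equation}
where $p$ is a trigonometric polynomial with the same harmonics as $A_0$.
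Up to normalization, $w_m$ is the integral of $|f_m|^2$ over all circles,
summed over spins. \emph{An inequality $\sum c_m|f_m|^2\le0$ that holds on
every circle and for every $p$ therefore implies $\sum c_mw_m\le0$, whatever
the form factors.}

On a given circle put $x=2ab_1b_2$ and
$\dd\tau=\e^{-a(b_1^2+b_2^2)}|\dd\mu|$, so that $\int\e^x\dd\tau\le\gamma$.
We use $\e^{x\cos\theta}=\sum_nI_n(x)\,\e^{in\theta}$. The Bessel functions
$I_n=I_{-n}$ are positive, decrease with $|n|$, and satisfy
$I_{n-1}-I_{n+1}=2nI_n/x$. The Fourier coefficients $\Gamma_n=\Gamma_{-n}$
of $1-S$ then obey
\begin{equation}
 |\Gamma_n|\le G_n\equiv\int\dd\tau\,I_n(x)\ ,\qquad \sum_nG_n\le\gamma\ .
\end{equation}
Until further notice $\gamma\le1$.

Suppose that $p$ occupies a band $\mathcal B$ of $N$ consecutive harmonics.
We have $f_j=p_j-\sum_k\Gamma_{j-k}\,p_k$. With
$\rho_k=\sum_{i\in\mathcal B}G_{i-k}$, the triangle inequality gives
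\[
 \sum_{j\notin\mathcal B}|f_j|\le\sum_k|p_k|(\gamma-\rho_k)\ ,\qquad
 \sum_{i\in\mathcal B}|f_i|\ge\sum_k|p_k|(1-\rho_k)\ .
\]
Since $\gamma-\rho_k\le\gamma(1-\rho_k)$,
\begin{equation}
 \sum_{j\notin\mathcal B}|f_j|\le\gamma\sum_{i\in\mathcal B}|f_i|\ .
\label{ellone}
\end{equation}
(This is the familiar balance of probability for a random walk leaving an
interval.) Reflection of the index about the middle of $\mathcal B$ commutes
with the map $p\to f$. The symmetric and antisymmetric parts of $f$ are
orthogonal both inside and outside $\mathcal B$, so we may treat them
separately. For either part the $|f_j|$ outside $\mathcal B$ come in equal
pairs. Hence, by (\ref{ellone}) and the Schwarz inequality,
\[
 \sum_{j\notin\mathcal B}|f_j|^2
 \le\frac12\Big(\sum_{j\notin\mathcal B}|f_j|\Big)^2
 \le\frac{N\gamma^2}{2}\sum_{i\in\mathcal B}|f_i|^2\ .
\]
The fraction $F=\sum_{m\in\mathcal B}w_m$ thus satisfies
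\begin{equation}
 F\ge\frac{2}{2+N\gamma^2}\ ,
\label{band}
\end{equation}
and $N=2\ell+1$ gives (\ref{res1}).

For a pseudoscalar we use sine series, $p=\sum_{k=1}^\ell p_k\sin k\theta$
and $f=\sum_{j\ge1}f_j\sin j\theta$, and let $w_j$ refer to $\sin j\phi$. Now
$f_j=p_j-\sum_k(\Gamma_{j-k}-\Gamma_{j+k})\,p_k$, where
\begin{equation}
 |\Gamma_{j-k}-\Gamma_{j+k}|\le H_{kj}\equiv G_{j-k}-G_{j+k}\ ,\qquad
 \sum_{j\ge1}jH_{kj}=k\sum_nG_n\le k\gamma\ .
\label{Hdef}
\end{equation}
The first inequality holds because $I_{j-k}\ge I_{j+k}$. Put $L=\ell+1$,
$D_k=\sum_{j\ge L}jH_{kj}$ and $\rho'_k=\sum_{i\le\ell}iH_{ki}$. Then
$D_k\le\gamma(k-\rho'_k)$ and
$\sum_{i\le\ell}i|f_i|\ge\sum_k|p_k|(k-\rho'_k)$, so
\begin{equation}
 \sum_{j\ge L}j|f_j|\le\sum_k|p_k|D_k\le\gamma\sum_{i\le\ell}i|f_i|\ .
\label{first}
\end{equation}
On squaring,
$L^2\sum_{j\ge L}|f_j|^2\le\gamma^2\big(\sum_{i\le\ell}i^2\big)
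\sum_{i\le\ell}|f_i|^2$, which is (\ref{res2}).

To bound $\av{m^2}=\sum m^2w_m$ we must also control how fast the $H_{kj}$
fall with $j$. The recurrence relation gives
\[
 H_{1j}=\int\dd\tau\,\frac2x\,jI_j\ ,\qquad
 H_{2j}=\int\dd\tau\,\frac2x\,\big[(j-1)I_{j-1}+(j+1)I_{j+1}\big]\ .
\]
As $I_n$ decreases, $H_{k,j-1}\ge\frac{j-2}{j-1}H_{kj}$ for $k=1,2$ and
$j\ge3$. In terms of $u_j=jH_{kj}$ this reads
$u_{j-1}\ge\frac{j-2}{j}u_j$. We claim that, for all $j\ge L$,
\begin{equation}
 \Big(1-\frac{\lambda}{j^2}\Big)u_j\le
 \Big(1-\frac{\lambda}{L^2}\Big)\Big[u_j+2\sum_{L\le i<j}u_i\Big]\ ,
\label{claim}
\end{equation}
if $0\le\lambda\le8/5$ for $\ell=1$, or $0\le\lambda\le81/14$ for $\ell=2$.
For $j=L$ it is an identity. There are three other cases.
\begin{itemize}
\item If $\ell=1$ and $j\ge3$, the square bracket is at least
$\frac53u_j$, and $1-\lambda/4\ge\frac35$.
\item If $\ell=2$ and $j=4$, it is at least $2u_4$, and
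$2(1-\lambda/9)\ge1-\lambda/16$ for $\lambda\le144/23$.
\item If $\ell=2$ and $j\ge5$, it is at least
$(1+\frac65+\frac35)u_j=\frac{14}5u_j$, and $1-\lambda/9\ge\frac5{14}$.
\end{itemize}
Multiplying (\ref{claim}) by $u_j$ and summing gives
\begin{equation}
 \sum_{j\ge L}(j^2-\lambda)H_{kj}^2\le\Big(1-\frac\lambda{L^2}\Big)D_k^2\ .
\label{norm}
\end{equation}
Take $\ell^2<\lambda<L^2$. The left-hand side of (\ref{norm}) is then the
square of a norm. The triangle inequality for this norm, followed by
(\ref{first}) and the Schwarz inequality, yields
\[
 \sum_{j\ge L}(j^2-\lambda)|f_j|^2
 \le\gamma^2\Big(1-\frac\lambda{L^2}\Big)\Big(\sum_{i\le\ell}i|f_i|\Big)^2
 \le C(\lambda)\sum_{i\le\ell}(\lambda-i^2)|f_i|^2\ ,
\]
where
\begin{equation}
 C(\lambda)=\gamma^2\Big(1-\frac\lambda{L^2}\Big)
 \sum_{i=1}^\ell\frac{i^2}{\lambda-i^2}\ .
\end{equation}
This function falls from $\infty$ to $0$ on $(\ell^2,L^2)$. Let
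$\lambda_\ell$ be the point at which $C=1$; it increases with $\gamma$. At
that point $\sum_m(m^2-\lambda_\ell)|f_m|^2\le0$, and so
\begin{equation}
 \av{m^2}\le\lambda_\ell\qquad(\ell=1,2)\ .
\label{msq}
\end{equation}
Explicitly, $\lambda_1=4(1+\gamma^2)/(4+\gamma^2)$, and $\lambda_2$ is the
larger root of
\begin{equation}
 (9+5\gamma^2)\lambda^2-(45+53\gamma^2)\lambda+36+72\gamma^2=0\ .
\label{lamtwo}
\end{equation}
At $\gamma=1$ they equal $8/5$ and $(49+\sqrt{889})/14<81/14$, so the
conditions for (\ref{claim}) are met.

The $w_m$ are not themselves measured, and we now relate them to the cross
section. For $J=0$ we have $\sqrt W\propto|A|$, and
$\big|\partial_\phi|A|\big|\le|\partial_\phi A|$ gives
\begin{equation}
 \meff\le\av{m^2}\ ,\qquad\text{with equality if $A$ is real.}
\label{fisher}
\end{equation}
This proves (\ref{res3}) and (\ref{res4}). The quantity $4\meff$ is the
Fisher information of the $\phi$ distribution, and (\ref{fisher}) is an
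instance of a standard inequality of quantum estimation theory \cite{BC}.
There is no need to differentiate data. For any smooth real
$g(t_1,t_2,\phi)$, periodic in $\phi$, expanding
$\int(\partial_\phi\sqrt W-g\sqrt W)^2\ge0$ gives
\begin{equation}
 -\av{\partial_\phi g+g^2}\le\meff\ .
\label{linear}
\end{equation}
Equality is approached for $g=\partial_\phi W/(2W+\delta)$, $\delta\to0^+$.

For the moments, normalize $\|A\|=1$ and let $A_{\mathcal B}$ be the part of
$A$ in the Born band, so that $F=(A_{\mathcal B},A)$. Take
$h=1-2z\cos n\phi+z^2$ with $-1<z<1$. Then
\begin{equation}
 F^2\le\av h\,\|h^{-1/2}A_{\mathcal B}\|^2\ ,\qquad
 \frac1h=\frac1{1-z^2}\sum_kz^{|k|}\e^{ikn\phi}\ .
\label{schwarz}
\end{equation}
If $n\ge N$ only $k=0$ contributes, and the squared norm is $F/(1-z^2)$.
Choosing $z=\av{\cos n\phi}/(1+F)$ we find
\begin{equation}
 |\av{\cos n\phi}|\le\sqrt{1-F^2}\le
 \frac{\gamma\sqrt{N(4+N\gamma^2)}}{2+N\gamma^2}\qquad(n\ge N)\ .
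\label{moment}
\end{equation}
For $0^-$ and $\ell=1$ we have $A_{\mathcal B}\propto\sin\phi$. With $n=1$
the squared norm in (\ref{schwarz}) is then $F$, and $z=\av{\cos\phi}$ gives
\begin{equation}
 |\av{\cos\phi}|\le\sqrt{1-F}\le\frac{\gamma}{\sqrt{4+\gamma^2}}\ .
\label{cosphi}
\end{equation}

We next show that the bounds cannot be improved. For $J=0$ we may choose
$\tilde A_0=\chi(b_1,b_2)\,p(\theta)$, with $\chi$ real, smooth, symmetric,
and concentrated as closely as we wish at $(\beta_1,\beta_2)$ and
$(\beta_2,\beta_1)$. The $w_m$ then approach the values for that one circle.
If $S$ and $p$ are real, $\tilde A$ is real and even under
$\vec b_i\to-\vec b_i$. In that case $A$ is real and (\ref{fisher}) is an
equality.

For a black centre $S(b)=b^2\int a\,\dd\mu+o(b^2)$. Letting
$\beta_1=\beta_2\to0$ we obtain, after normalization,
$f=(1-\cos\theta)\,p$. This is the general trigonometric polynomial of
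degree $L$, of the appropriate parity, with a double zero at $\theta=0$.
\begin{itemize}
\item For $0^+$ the only condition is $\sum_mf_m=0$. The choice $f_m=1$ for
$|m|\le\ell$ and $f_{\pm L}=-(2\ell+1)/2$ saturates (\ref{res1}).
\item For $0^-$ the only condition is $\sum_mmf_m=0$. The choice $f_m=m$ for
$m\le\ell$ and $f_L=-\sum_{m\le\ell}m^2/L$ saturates (\ref{res2}).
\item The choice $f_m=m/(\lambda_\ell-m^2)$, $1\le m\le L$, meets the same
condition because $C(\lambda_\ell)=1$. It has
$\sum(m^2-\lambda_\ell)f_m^2=-\sum mf_m=0$, and so saturates (\ref{res3})
or (\ref{res4}).
\end{itemize}

One can also reproduce the whole distribution on a circle. Multiply
$\tilde A_0$, and hence $\tilde A$, by $\e^{i\kappa\Phi(b_1,b_2)}$, and call
the result $\psi$. Let $\mathbf b=(\vec b_1,\vec b_2)$. Up to the sign of
$\mathbf v$, the characteristic function of $(\vec q_1,\vec q_2)/\kappa$ is
\[
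 \int\dd^4\mathbf b\;\psi^*(\mathbf b)\,\psi(\mathbf b+\mathbf v/\kappa)
 \ \longrightarrow\
 \int\dd^4\mathbf b\;|\tilde A|^2\,\e^{i\mathbf v\cdot\nabla\Phi}
 \qquad(\kappa\to\infty).
\]
The momenta thus line up with $\nabla\Phi$. For $\Phi=b_1+b_2$ this means
$\phi=\theta$. For $\Phi=|b_1-b_2|$, with $\beta_1\ne\beta_2$, it means
$\phi=\theta+\pi$. Consequently, for any circle, the $t$-integrated
distribution can approach either of
\begin{equation}
 \dd\sigma/\dd\phi\propto|f(\phi)|^2\ ,\qquad
 \dd\sigma/\dd\phi\propto|f(\phi+\pi)|^2\ ,
\label{mimic}
\end{equation}
in the sense that all its azimuthal moments converge.

For $0^-$ and $\ell=1$ we can dispense with (\ref{profile}) altogether. Here
$f\propto S\sin\theta$, and a partial integration gives
$\int|f'|^2\propto\int(|S|^2+|\partial_\theta S|^2)\sin^2\theta$. Thus for
any smooth profile
\begin{equation}
 \meff\le1+\sup_{b_1,b_2}\,
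 \frac{\int_0^\pi\dd\theta\,|\partial_\theta S|^2\sin^2\theta}
      {\int_0^\pi\dd\theta\,|S|^2\sin^2\theta}\ .
\label{exact}
\end{equation}
By the construction above, this is best possible for every real $S$. Suppose
that a real $S$ has a simple zero at $b_0>0$, as a Gaussian does for
$\gamma>1$. The circle $b_1=b_0$, $b_2\to0$ then gives $f\propto\sin2\theta$,
and the bound is at least $4$. A useful test for $\gamma>1$ therefore needs
more information, which the observed $t$ distribution supplies.

Let $R^2=b_1^2+b_2^2$. A $0^-$ amplitude is even under
$\mathbf b\to-\mathbf b$ and odd under a reflection. It therefore contains no
four-dimensional spherical harmonics of degree $k=0$ or $1$, and its angular
kinetic term $k(k+2)/R^2$ is at least $8/R^2$. Hardy's inequality \cite{HLP},
$\int|u'|^2R^3\dd R\ge\int|u|^2R\,\dd R$, adds $1/R^2$. Hence
\begin{equation}
 \int\dd^4\mathbf b\,\frac{|\tilde A|^2}{R^2}\le
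 \frac{\av{|t_1|+|t_2|}}9\int\dd^4\mathbf b\,|\tilde A|^2\ .
\label{hardy}
\end{equation}

Now let $S=1-c\,\e^{-b^2/2B}$, with $c$ complex and $1<\gamma=|c|\le5/4$. Put
$\epsilon=1-1/\gamma\le1/5$, $X=R^2/2B$ and $x=b_1b_2/B\le X$. Up to a common
factor, the sine coefficients on a circle are
\[
 f_1=\frac1c-H_1\ ,\qquad f_j=-H_j\quad(j\ge2)\ ,\qquad
 H_j=\e^{-X}\,\frac{2jI_j(x)}{x}\ .
\]
Comparison of power series gives $2I_1(x)/x\le\sinh X/X$. Together with
$\tanh X\le X$ this gives $H_1\le1/(1+X)$. Setting $d=1-H_1$,
$\omega=\epsilon/d$ and $\zeta=\max(1-\omega,0)$, we have
\begin{equation}
 |f_1|\ge\zeta d\ ,\qquad \omega\le\epsilon\,(1+1/X)\ .
\label{omega}
\end{equation}
Let $Y=\sum_{j\ge2}(5j^2-8)H_j^2$ and $Z=\sum_{j\ge2}H_j^2$. Applied to a
Gaussian of unit strength with $\lambda=8/5$, (\ref{Hdef}) and (\ref{norm})
give $Y\le3d^2$. The mean of $m^2$ on the circle exceeds $8/5$ by
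\[
 \Delta=\frac{Y-3|f_1|^2}{5\,(|f_1|^2+Z)}\ .
\]
We show that $\Delta\le3\omega$, and may assume $\Delta>0$. If $X\ge1$, then
$\omega\le2/5$ and
\[
 \Delta\le\frac35\Big(\frac1{\zeta^2}-1\Big)
 =\frac{3\,(2-\omega)}{5\,(1-\omega)^2}\,\omega\le\frac83\,\omega\ .
\]
If $X<1$, the power series gives $H_{j+1}/H_j\le x/(2j)\le1/4$ for $j\ge2$.
Then $Y\le12Z+5H_2^2\sum_{j\ge3}(j^2-4)16^{2-j}\le14Z$. Replacing $Z$ by
$Y/14$ leaves an expression that increases with $Y$ and decreases with
$|f_1|$, so
\[
 \Delta\le\frac{3\,(1-\zeta^2)}{5\zeta^2+15/14}\le3\,(1-\zeta)\le3\omega\ .
\]
The middle step uses $5\zeta^2-\zeta+1/14>0$. Averaging over circles with the
weight $|\tilde A|^2$, and using (\ref{fisher}), (\ref{hardy}) and
(\ref{omega}), we obtain (\ref{res5}).

\section{Results}

Table~\ref{tab} lists the bounds for three strengths of absorption. For
orientation, a single Gaussian with $\sigma_{\rm tot}\approx40\,$mb and
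$B\approx12\,$GeV$^{-2}$, as at fixed-target energies, has
$\gamma\approx0.7$. With $55\,$mb and $14\,$GeV$^{-2}$, as at RHIC, it has
$\gamma\approx0.8$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
meson, exchange & quantity & Born & $\gamma=0.7$ & $\gamma=0.8$ & $\gamma=1$\\
\hline
$0^-$, vector & $\meff$ & 1 & 1.33 & 1.42 & 1.60\\
$0^-$, tensor & $\meff$ & 4 & 4.94 & 5.17 & 5.63\\
$0^-$, vector & $|\av{\cos\phi}|$ & 0 & 0.34 & 0.38 & 0.45\\
any, scalar   & $|\av{\cos n\phi}|$ & 0 & 0.60 & 0.66 & 0.75\\
\hline
\end{tabular}
\caption{Upper bounds for arbitrary form factors, from (\ref{msq}),
(\ref{moment}) and (\ref{cosphi}), rounded upwards. In the first two rows the
bounds at $\gamma=1$ are best possible.\label{tab}}
\end{center}
\end{table}

\noindent{\bf (i)} $\boldsymbol{J^P=0^-}$, {\bf vector Pomeron}\\
The only coupling is automatically conserved, so (\ref{res3}) is what becomes
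of the $\sin^2\phi$ test of \cite{CS} when the protons rescatter. For
$\gamma\le1$, a single function $g$ with
\begin{equation}
 -\av{\partial_\phi g+g^2}>\frac{4(1+\gamma^2)}{4+\gamma^2}
\label{test}
\end{equation}
excludes a vector Pomeron, whatever its form factors.

The left-hand side is linear in the event distribution. Integrating over $y$
or $t_i$, or smearing uniformly in $\phi$, therefore cannot produce a false
violation. Restricted coverage in $t_i$ can also be allowed for. Since
$\sqrt W$ vanishes at $\phi=0$ and $\pi$, we have
$\int(\partial_\phi\sqrt W)^2\dd\phi\ge\int W\dd\phi$ at each $t_1,t_2$. A
window in $t_1,t_2$ containing a fraction $\xi$ of the cross section thus has
$\meff\le1+(\lambda_1-1)/\xi$.

The shape $(\sin\phi+r\sin2\phi)^2$ has $\meff=(1+4r^2)/(1+r^2)$, so for
$|r|>1/2$ it satisfies (\ref{test}) with a suitable $g(\phi)$. Conversely,
small circles in a black centre give
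\begin{equation}
 f\propto\sin\theta-\frac{b_1b_2}{b_1^2+b_2^2}\,\sin2\theta\ ,
\label{small}
\end{equation}
and by (\ref{mimic}) every $|r|\le1/2$ is approached. This completes the
proof of statement~3. The converse concerns the $\phi$ distribution alone and
makes no attempt to fit the $t$ dependence.

Simple form factors already come close to the limit. Take
$\tilde A_0\propto b_1b_2\sin\theta\,\e^{-R^2/2R_0^2}$, with $R_0$ much
smaller than the range of the profile. The mean squares of $b_1^2+b_2^2$ and
$b_1b_2$ are $20R_0^4$ and $4R_0^4$. Thus (\ref{small}) gives $w_2=1/6$ and
$\meff=3/2$, against the bound $8/5$.

When the profile is known, (\ref{exact}) should be used. For a real Gaussian
with $\gamma\le1$, a circle with $b_1\ne b_2$ acts as one with $b_1=b_2$ and
a smaller $\gamma$, and the ratio in (\ref{exact}) increases with $\gamma$.
The best possible bound is therefore
\begin{equation}
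 \meff\le1+\sup_{x>0}\,\frac{\frac32\gamma^2\,x\,\e^{-2x}I_2(2x)}
 {x-4\gamma\,\e^{-x}I_1(x)+\gamma^2\e^{-2x}I_1(2x)}\ .
\end{equation}

At $13\,$TeV, $\sigma_{\rm tot}=110.6\,$mb and $B\approx20.4\,$GeV$^{-2}$
\cite{TOTEM} correspond to $\gamma\approx1.11$. In the Gaussian approximation
the right-hand side of (\ref{res5}) is then about
$1.9+1.4\,\av{|t_1|+|t_2|}/{\rm GeV}^2$. This is $2.6$ if
$\av{|t_i|}=0.25\,$GeV$^2$, well below the value $4$ that a tensor Pomeron
can reach.

\medskip\noindent{\bf (ii)} $\boldsymbol{J^P=0^-}$, {\bf tensor Pomeron}\\
The bound $\meff\le\lambda_2$ of (\ref{lamtwo}) tests the tensor model
without a fit of its two couplings or of their form factors.

Absorption does not close the gap between vector and tensor. Take $Q_i\ll M$,
so that the event weights for the two hypotheses agree up to a constant, and
a Born amplitude proportional to $\sin2\phi$. For positive $\mu$ we have
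$|f_3|\ge|f_1|$ on every circle, because $H_{23}-H_{21}=G_3-G_5\ge0$. Hence
$\sum(m^2-4)|f_m|^2\ge5|f_3|^2-3|f_1|^2\ge0$. For real form factors,
$\meff\ge4$ after absorption.

The test is one-sided, however: a tensor Pomeron with a small $\sin2\phi$
term can satisfy the vector bound. In the fits of \cite{LNS25} the $\sin\phi$
coupling dominates, and we do not expect them to violate it.

\medskip\noindent{\bf (iii)} $\boldsymbol{J^P=0^+}$\\
At Born level any $\phi$ dependence requires an exchange of non-zero helicity
\cite{ANDL,CS}. With absorption this is replaced by (\ref{moment}) with
$N=1$. The shapes $\cos^4(\phi/2)$ and $\sin^4(\phi/2)$, discussed for the
scalar mesons in \cite{CS,CS2}, have $|\av{\cos\phi}|=2/3$. They cannot arise
from spin-zero exchange if $\gamma^2<6/\sqrt5-2$, which covers
$\gamma\le0.82$. For a black centre the conclusion is reversed: $p=1$ gives
$f=1-\cos\theta$, and (\ref{mimic}) produces precisely these two shapes.

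\medskip\noindent{\bf (iv)} $\boldsymbol{J^P=2^+}$ {\bf and other states}\\
For a non-relativistic quarkonium with $Q_i\ll M$, ref.~\cite{CS} predicts
helicity two and a flat distribution. In that limit each helicity state has a
single harmonic. The last row of table~\ref{tab} then shows how far absorption
can take the distribution from flat.

For any $J^P$ and any $Q_i/M$, the Born moments $\av{\cos n\phi}$ vanish for
$n>2\ell$. This is the principle of the usual azimuthal determinations of
spin \cite{ANDL,BMKR}. Equation~(\ref{moment}) with $N=2\ell+1$ is its
counterpart after absorption. It also allows helicity flip at the proton
vertices of $A_0$, since a factor $\e^{\pm i\phi_1}$ only shifts the band.
The bound weakens quickly with $\ell$. For a black centre and a vector
exchange, as much as $3/5$ of the $0^+$ cross section can lie in forbidden
harmonics, against $1/5$ for $0^-$. This is why pseudoscalars give the
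better test.

\medskip
Our inequalities are consequences of (\ref{born}) and (\ref{abs}), and test
these two hypotheses together. Since the estimates for $\gamma\le1$ are made
circle by circle, $\mu$ may depend on $b_1$ and $b_2$. They therefore extend
to several diffractive channels \cite{GW}, provided that each has
$\gamma\le1$ and that their Born amplitudes differ only by positive functions
of $b_1,b_2$. We have not bounded finite-energy corrections, secondary
Reggeons, spin-dependent rescattering, or the residual $\phi$ dependence of
the factor $\MT^{\alpha'(t_1+t_2)}$. The $0^-$ bounds assume that the proton
couplings do not depend on helicity, and for $\gamma>1$ we have a closed form
only for the vector case. We have made no comparison with data.

\end{document}
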